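\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\CMSO}{\mathsf{CMSO}}
\newcommand{\Logic}{\mathsf{CMSO/tw}\!+\!\mathsf{dp}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cut}[2]{\langle #1,#2\rangle}

\title{Combing without planarity: a short proof of the meta-theorem\\ for $\Logic$ on minor-closed graph classes}
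\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The logic $\Logic$ is counting monadic second-order logic with disjoint-paths predicates, in which set quantifiers range only over sets of bounded annotated treewidth. Sau, Stamoulis, and Thilikos [SODA 2025] proved that its model checking problem can be solved in quadratic time on every graph class excluding a minor. We give a short proof of this theorem, for the same logic and with the same running time. The main new ingredient is a lemma that reroutes a linkage through prescribed edges in any graph that is cut into many connected layers. It needs no embedding: the pairing of the terminals is restored by the pigeonhole principle in the symmetric group. This one lemma yields both a locality property of the logic and the existence of irrelevant edges, and it makes the topological part of the original proof unnecessary.
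\end{abstract}

\section{Introduction}

An \emph{algorithmic meta-theorem} pairs a logic with a class of graphs, and asserts that every property definable in the logic can be decided efficiently on the class. The model for all such results is Courcelle's theorem~\cite{Cou90,ALS91}, which pairs counting monadic second-order logic ($\CMSO$) with the classes of bounded treewidth.

\paragraph{From bounded treewidth to excluded minors.}
Since $\CMSO$ expresses problems that are \textsf{NP}-hard on planar graphs, a meta-theorem for all classes excluding a minor has to use a weaker logic. Flum and Grohe~\cite{FG01} proved one for first-order logic. Golovach, Stamoulis, and Thilikos~\cite{GST23} added the disjoint-paths predicates of~\cite{SSV23}, and Fomin, Golovach, Sau, Stamoulis, and Thilikos~\cite{FGSST23} treated compound logics for modification problems. These results were unified by Sau, Stamoulis, and Thilikos~\cite{SST25}. Their logic $\Logic$ has disjoint-paths predicates and permits quantification over a set $X$ whenever the minors of the graph that are rooted at $X$ have bounded treewidth. Subsequent work has considered another fragment of $\CMSO$ on classes excluding a topological minor~\cite{SSSSTV26}, and connectivity in a specified subgraph on classes excluding a minor~\cite{MOSSSTV26}.

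\subsection{Our contribution}

We give a new proof of the main theorem of~\cite{SST25}, including quantification over edge sets.

\begin{theorem}\label{thm:main}
There are a computable function $f$ and an algorithm with the following specification. Its input is a graph $H$, an $H$-minor-free graph $G$, and a sentence $\varphi\in\Logic$. It determines whether $G\models\varphi$, and it runs in time $f(|\varphi|,|H|)\cdot|G|^2$.
\end{theorem}

The only earlier proof that we know is the one in~\cite{SST25}. It develops a theory of flat railed annuli, with renditions, influences, levelings, and well-alignedness. It imports the Linkage Combing Lemma~\cite{GST23comb}, a separate irrelevant-vertex theorem for flat annuli, and a translation that eliminates apices from disjoint-paths predicates~\cite{GST23}. It then relates three recursively defined kinds of types.

We need none of this, and we use no statement from~\cite{SST25}. Apart from textbook facts, we rely on four results, all of which also underlie the original proof: Courcelle's theorem, the computability of the obstructions for treewidth, the Unique Linkage Theorem, and an algorithmic Flat Wall Theorem. Flatness is used once, and only in the weak sense that no two disjoint paths join opposite corners of the wall.

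\subsection{Our techniques}

\paragraph{Shrinking the ranges.}
Each quantifier is given a \emph{range}, that is, a set that has to contain its variable. If the treewidth is large, we find a \emph{patch}. This is a part of the graph that has bounded treewidth and is divided into a square array of connected cells, where only nearby cells are adjacent. We shrink the ranges one after the other until they all avoid a smaller patch, delete an edge of that patch, and repeat.

\paragraph{Combing without planarity.}
Both operations have to be computed inside the patch, although paths may enter it through arbitrarily many edges. We therefore reroute paths so that they pass from some ring of cells to the next through a few prescribed edges. The Unique Linkage Theorem lets us assume that only a bounded number $s$ of subpaths cross the rings. Since the rings are connected, Menger's theorem lets these subpaths leave their course, pass through the prescribed edges, and return. However, they may return in a different order, and this is where earlier proofs use an embedding. We instead prepare $s!$ such detours, one after another. Some consecutive detours have permutations whose product is the identity, and we perform exactly those.

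\paragraph{Locality.}
After the rerouting, each atomic formula is witnessed in a subgraph where a small separator cuts off the inside of the patch. Ordinary $\CMSO$ types compose across such a separator, and apices are simply further vertices of it. An induction on formulas then shows that two assignments that differ only deep inside a patch, and have the same type in the patch, cannot be distinguished in the whole graph.

\paragraph{What is new and what is borrowed.}
The outer algorithm is that of~\cite{SST25}, which builds on~\cite{GKMT17,GST23}. In particular, we take from~\cite{SST25} the ideas of exchanging a set behind a band that it avoids, and of zooming into a region avoided by representative sets. Lemma~\ref{lem:few} is a variant of a grid lemma of Demaine, Fomin, Hajiaghayi, and Thilikos~\cite{DFHT04}. Recording apices by colors comes from~\cite{FG01}. Our minor atoms test for colorful minors~\cite{PTW25}, and the replacement argument of Subsection~\ref{sub:edge} is the one for folios~\cite{RS95}.

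Combing is due to Golovach, Stamoulis, and Thilikos~\cite{GST23comb}, and Step~1 in the proof of Lemma~\ref{lem:comb} adapts their bound on the number of ``rivers''. Menger's theorem is also used to join rivers to rails in the embedded setting; see, e.g.,~\cite{BCW26}. Reroutings that permute the paths along a linear decomposition occur in~\cite{KNTW19}, and the pigeonhole argument on partial products is folklore. What we believe to be new is the combing lemma for arbitrary graphs, and the derivation of both locality and irrelevant edges from it.

\paragraph{Organization of the paper.}
Section~\ref{sec:main} gives the definitions and derives Theorem~\ref{thm:main} from three lemmas. The first of them is proved in Section~\ref{sec:patches}. Sections~\ref{sec:comb} and~\ref{sec:local} treat combing and locality, from which the other two follow in Section~\ref{sec:irr}. We conclude in Section~\ref{sec:concl}.

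\section{Main definitions and the algorithm}\label{sec:main}

Graphs are finite and simple. We write $|G|=|V(G)|$ and $\|G\|=|V(G)|+|E(G)|$, and we use $[p,q]$ and $[q]=[1,q]$ for intervals of integers. The notation $\Oh_x(\cdot)$ hides a computable function of $x$. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph.

\subsection{Basic definitions from logic}

\paragraph{The logic $\Logic$.}
A \emph{model} of a graph $F$ in $G$ is a family of disjoint connected \emph{branch sets} $S_u$, $u\in V(F)$, such that $G$ has an edge between $S_u$ and $S_v$ for every $uv\in E(F)$. If all branch sets meet $X\subseteq V(G)$, then $F$ is an \emph{$X$-minor} of $G$. The \emph{annotated treewidth} $\tw(G,X)$ is the largest treewidth of an $X$-minor of $G$, with $\tw(G,\emptyset)=0$. The annotated treewidth of an edge set is that of its set of endpoints.

The logic $\Logic$ has variables for vertices, edges, vertex sets, and edge sets. Its atomic formulas are equality, membership, adjacency, incidence, $\mathsf{card}_p(X)$, and $\mathsf{dp}(x_1,y_1,\dots,x_k,y_k)$. Here $\mathsf{card}_p(X)$ says that $p$ divides $|X|$, and $\mathsf{dp}$ says that there are $k$ vertex-disjoint paths, the $i$-th of which joins $x_i$ to $y_i$. Formulas are built using Boolean connectives, first-order quantifiers, and the quantifiers $\exists_kX$ and $\forall_kX$, which range over the sets with $\tw(G,X)\le k$. The numbers $p$ and $k$ count towards the length of a formula.

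\paragraph{Types.}
We also use unrestricted $\CMSO$, with vertex and vertex set variables, on \emph{colored graphs}, that is, graphs with finitely many named vertex sets. Its counting atoms are $|T|\equiv j\pmod p$, where $T$ is a Boolean combination of set variables and colors, and $p$ is one of the moduli in the input sentence. The \emph{$r$-type} of a tuple $\bar U$ of vertex sets is the set of formulas of quantifier rank at most $r$ that it satisfies. Given $r$, the colors, and the length of the tuple, one can compute finitely many formulas of rank at most $r$ such that each $r$-type is defined by one of them. When we take the type of $\bar U$ in a subgraph, the sets are first intersected with its vertex set.

The first item below follows by rewriting formulas. The second is the Feferman--Vaught theorem for disjoint unions.

\begin{proposition}[see~\cite{Cou90,Mak04}]\label{prop:fv}
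Let $\bar U$ be a tuple of vertex sets of a colored graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $r$-type of $\bar U$ determines its $r$-type in the subgraph induced by a given Boolean combination of colors. It also determines its $r$-type after the edges and colors are redefined by given quantifier-free first-order formulas.
\item The $r$-type of $\bar U$ in a disjoint union is determined by its $r$-types in the two parts.
\end{enumerate}
\end{proposition}

\begin{proposition}[Courcelle's theorem~\cite{Cou90,ALS91,CM93}]\label{prop:courcelle}
Given a colored graph $G$ of treewidth at most $\omega$ and a $\CMSO$ formula $\theta(X)$, one can find a set that satisfies $\theta$, or report that there is none, in time $\Oh_{\theta,\omega}(|G|)$. In particular, sentences can be evaluated in this time.
\end{proposition}

\subsection{A normal form}

Disjoint paths and annotated treewidth can be expressed by a single kind of atom. A \emph{minor atom} consists of a graph $F$ and, for each $u\in V(F)$, a non-empty set $\lambda(u)$ of vertex set variables. It says that $F$ has a model in which each $S_u$ meets every set in $\lambda(u)$.

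From now on, an \emph{atom} is a minor atom or one of $X\subseteq Y$, $|X|=1$, $\mathsf{card}_p(X)$, and $\mathsf{adj}(X,Y)$. The last one says that some edge joins a vertex of $X$ to a vertex of $Y$. Every atom is $\CMSO$-definable and remains true when edges are added to the graph. \emph{Basic formulas} are built from atoms using Boolean connectives and the quantifiers $\exists_k$ over vertex sets. We write $\exists_kX\subseteq R\ \theta$ for $\exists_kX\,(X\subseteq R\wedge\theta)$, and $\forall_kX\subseteq R\ \theta$ for $\neg\exists_kX\subseteq R\ \neg\theta$.

If vertices are regarded as singletons, then $\mathsf{dp}(x_1,y_1,\dots,x_k,y_k)$ is the minor atom where $F$ is the edgeless graph on $[k]$ and $\lambda(i)=\{x_i,y_i\}$. Also, $\tw(G,X)\le k$ holds if and only if no minor-minimal graph of treewidth greater than $k$ is an $X$-minor of $G$. Lagergren~\cite{Lag98} bounded the size of these graphs by a computable function of $k$. So we can compute a Boolean combination $\gamma_k(X)$ of minor atoms that expresses $\tw(G,X)\le k$. We call it the \emph{guard} of $\exists_kX$ and $\forall_kX$.

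A basic formula is \emph{normal} if it has the form
\[
\Phi(R_1,\dots,R_m)\;=\;\mathsf Q_1X_1\subseteq R_1\ \cdots\ \mathsf Q_mX_m\subseteq R_m\ \ \psi(X_1,\dots,X_m),
\]
where $\psi$ is quantifier-free and each $\mathsf Q_i$ is $\exists_{k_i}$ or $\forall_{k_i}$ for some $k_i$. The sets $R_i$ are its \emph{ranges}.

\begin{lemma}\label{lem:normal}
From a sentence $\varphi\in\Logic$ one can compute a normal formula $\Phi$, and a choice of $R_i=V(G)$ or $R_i=E(G)$ for each $i$, such that $G\models\varphi\iff G'\models\Phi(\bar R)$ for every graph $G$. Here $G'$ is the graph on $V(G)\cup E(G)$ obtained by subdividing every edge of $G$ once.
\end{lemma}

\begin{proof}
If all branch sets of a model in $G'$ meet $V(G)$, then their intersections with $V(G)$ form a model in $G$. Conversely, a model in $G$ extends to one in $G'$ by adding subdivision vertices. So minor atoms on subsets of $V(G)$, and hence $\mathsf{dp}$ and the guards of vertex sets, have the same value in both graphs.

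Let $X\subseteq E(G)$, let $Y$ be its set of endpoints, and let $F$ be an $X$-minor of $G'$. A branch set that misses $Y$ is a single subdivision vertex. The corresponding vertices of $F$ are pairwise non-adjacent and have degree at most two. Contracting each of them into a neighbor, or deleting it if it is isolated, gives a $Y$-minor $F'$ with $\tw(F)\le\max\{2,\tw(F')\}$. Thus $\tw(G,Y)\le k$ implies $\tw(G',X)\le k+2$. A quantifier $\exists_kX$ over edge sets can therefore be replaced by $\exists_kY\subseteq V(G)\ \exists_{k+2}X\subseteq E(G)$, together with the first-order condition that $Y$ is the set of endpoints of $X$. Universal quantifiers are treated by duality.

Now express adjacency in $G$ by incidence, and incidence by $\mathsf{adj}$. Replace first-order variables by set variables that are quantified with $k=0$ and required to have size one. Finally, move all quantifiers to the front. This is valid because the domain of each of them contains $\emptyset$ and so is non-empty.
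\end{proof}

\subsection{Patches and the three main lemmas}

For $z=(x,y)\in\mathbb Z^2$, let $|z|=\max\{|x|,|y|\}$.

\begin{definition}
A \emph{patch} $\Pa$ of \emph{radius} $\rho$ in a graph $G$ consists of a set $A\subseteq V(G)$ of \emph{apices} and of disjoint connected \emph{cells} $C_z\subseteq V(G)\setminus A$, $z\in[-\rho,\rho]^2$, with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item If $z$ and $z'$ are horizontal or vertical neighbors in $\mathbb Z^2$, then there is an edge between $C_z$ and $C_{z'}$. One such edge is fixed and is called their \emph{link}.
\item If $|z|<\rho$, then every neighbor of a vertex of $C_z$ lies in $A$ or in a cell $C_{z'}$ with $|z-z'|\le1$.
\end{enumerate}
The union of the cells is denoted by $V(\Pa)$, and the \emph{width} of $\Pa$ is the treewidth of $G[V(\Pa)]$.
\end{definition}

The cells in a subsquare of odd side length form a \emph{subpatch}, with the same apices and links and with no larger width. We write $\Pa_i$ for the subpatch formed by the cells with $|z|\le i$.

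The algorithm has three subroutines. It is important that the radii required by the second and the third do not depend on the width.

\begin{lemma}[Finding a patch]\label{lem:find}
There are computable functions $f_1,f_2$ and an algorithm that, given $t,\rho\ge1$ and a $K_t$-minor-free graph $G$, runs in time $\Oh_{t,\rho}(|G|)$ and does one of the following, where $\omega=f_1(t)\cdot(2\rho+1)$. It reports that $\tw(G)\le\omega$, or it outputs a patch of radius $\rho$ and width at most $\omega$ with at most $f_2(t)$ apices.
\end{lemma}

\begin{lemma}[Shrinking a range]\label{lem:shrink}
From a normal formula $\Phi(R_1,\dots,R_m)$, an index $i\in[m]$, and $a,\rho'\in\N$, one can compute $\rho$ such that the following holds. Suppose that we are given a graph $G$, ranges $\bar R$, and a patch $\Pa$ of radius $\rho$ and width at most $\omega$ with at most $a$ apices, where $V(\Pa)$ is disjoint from $R_1,\dots,R_{i-1}$. Then in time $\Oh_{\Phi,a,\rho',\omega}(\|G\|)$ we can find a set $R_i'\subseteq R_i$ and a subpatch $\Pa'$ of radius $\rho'$ such that $V(\Pa')\cap R_i'=\emptyset$ and replacing $R_i$ by $R_i'$ preserves the truth value of $\Phi(\bar R)$ in $G$.
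\end{lemma}

\begin{lemma}[Deleting an edge]\label{lem:edge}
From a normal formula $\Phi$ and $a\in\N$ one can compute $\rho$ such that the following holds. Suppose that we are given a graph $G$, ranges $\bar R$, and a patch $\Pa$ of radius $\rho$ and width at most $\omega$ with at most $a$ apices, where $V(\Pa)$ is disjoint from all ranges. Then in time $\Oh_{\Phi,a,\omega}(\|G\|)$ we can find an edge $e$ such that $G\models\Phi(\bar R)\iff G-e\models\Phi(\bar R)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $t=\max\{4,|H|\}$. The input graph is $K_t$-minor-free, so it has $\Oh_t(|G|)$ edges~\cite{Mad67}, and subdividing its edges creates no $K_t$-minor. By Lemma~\ref{lem:normal}, it suffices to evaluate a normal formula $\Phi(R_1,\dots,R_m)$ on a $K_t$-minor-free graph $G$ in quadratic time.

Let $a=f_2(t)$, and let $q_m$ be the radius required by Lemma~\ref{lem:edge}. For $i=m,\dots,1$, let $q_{i-1}$ be the radius required by Lemma~\ref{lem:shrink} for the index $i$ and $\rho'=q_i$. Repeat the following steps.
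\begin{description}
\item[Step 1.] Apply Lemma~\ref{lem:find} with radius $q_0$. If it reports that the treewidth is small, evaluate $\Phi(\bar R)$ using Proposition~\ref{prop:courcelle} and stop.
\item[Step 2.] For $i=1,\dots,m$, apply Lemma~\ref{lem:shrink} to the current patch. Replace $R_i$ by $R_i'$, and replace the patch by the resulting subpatch of radius $q_i$, which avoids $R_1,\dots,R_i$.
\item[Step 3.] Delete the edge given by Lemma~\ref{lem:edge}.
\end{description}
Each round preserves the answer and takes time $\Oh_{\Phi,t}(|G|)$. Each round but the last deletes an edge, so there are $\Oh_t(|G|)$ rounds.
\end{proof}

\section{Patches in minor-free graphs}\label{sec:patches}

In this section we obtain a patch from a flat wall, and we show that a set of bounded annotated treewidth meets few of its central cells.

\subsection{Finding a patch}

For odd $\ell\ge3$, take the $(2\ell\times\ell)$-grid, delete the edges $\{(x,y),(x,y+1)\}$ with $x+y$ odd, and then delete the vertices of degree one. An \emph{$\ell$-wall} is a subdivision of this graph. We use only the following description, in which rows and columns play symmetric roles.

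An $\ell$-wall is the union of $\ell$ disjoint paths called \emph{rows}, ordered from bottom to top, and $\ell$ disjoint paths called \emph{columns}, ordered from left to right. Each row meets each column in a path. Each row runs from the first column to the last and meets the columns in order, and vice versa. The first and last rows and columns are \emph{outer}. There are four \emph{corners}, one in each intersection of an outer row with an outer column.

\begin{proposition}[Flat Wall Theorem~\cite{RS95,KTW18}, in the version of~{\cite[Theorem~8]{SST24}}]\label{prop:wall}
There are computable functions $f_1,f_2$ and an algorithm that, given $t$, an odd $\ell\ge3$, and a $K_t$-minor-free graph $G$, runs in time $\Oh_{t,\ell}(|G|)$ and either reports that $\tw(G)\le f_1(t)\cdot\ell$, or outputs disjoint sets $A,Y\subseteq V(G)$ and an $\ell$-wall $W$ in $G[Y]$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
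\item $|A|\le f_2(t)$ and $\tw(G[Y])\le f_1(t)\cdot\ell$,
\item every vertex of $Y$ with a neighbor outside $Y\cup A$ lies on an outer row or column, and
\item $G[Y]$ has no two disjoint paths that join the two pairs of diagonally opposite corners.
\end{enumerate}
\end{proposition}

In~\cite{SST24}, the graph $G[Y]$ is called the compass, and it comes with a rendition in a disk that has the corners on its boundary. Item~(iii) is the standard consequence of this. Indeed, each flap of a rendition has at most three attachments, so at most one of two disjoint paths traverses it, and the paths yield disjoint curves in the disk.

\begin{proof}[Proof of Lemma~\ref{lem:find}]
Apply Proposition~\ref{prop:wall} with $\ell=2\rho+1$, and suppose that it returns $A,Y,W$. Index the rows and columns by $[-\rho,\rho]$. Let $W_{(x,y)}$ consist of the common vertices of column $x$ and row $y$, the vertices of row $y$ strictly between columns $x$ and $x+1$, and the vertices of column $x$ strictly between rows $y$ and $y+1$. These sets are connected, partition $V(W)$, and satisfy (P1). Add each component of $G[Y]-V(W)$ that has a neighbor in $W$ to one set $W_z$ containing such a neighbor. The resulting sets are the cells $C_z$. By~(i), it remains to check (P2).

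Let $|z|<\rho$. Then $C_z$ avoids the outer rows and columns. By~(ii), each neighbor of $C_z$ outside $A$ lies in $Y$, and hence in some cell $C_{z'}$. Suppose that $|z-z'|\ge2$. There is a path $J$ in $G[Y]$ from some $u\in W_z$ to some $v\in W_{z'}$ with no internal vertex in $W$. Also, some row or column $T$ has $u$ and $v$ strictly on opposite sides. By symmetry, assume that $T$ is a row, that $u$ is above it and $v$ is below it, and that $v$ is not on the last column. Recall that $u$ is not on the first column.

Let $Q$ be the path that starts at the top-left corner and follows the first column, then $T$, and then the last column to the bottom-right corner. Moving up and right in $W$, we can join $u$ to the top-right corner while staying above $T$ and off the first column. Similarly, we can join $v$ to the bottom-left corner while staying below $T$ and off the last column. Together with $J$, these two paths form a path disjoint from $Q$, which contradicts~(iii).
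\end{proof}

\subsection{Sets of bounded annotated treewidth meet few cells}

\begin{lemma}\label{lem:few}
Let $d=d(k):=9(k+2)^6$, and let $\Pa$ be a patch of radius $\rho\ge d$ in $G$. If $X\subseteq V(G)$ and $\tw(G,X)\le k$, then $X$ meets fewer than $d$ cells of $\Pa_{\rho-d}$.
\end{lemma}

\begin{proof}
Let $g=k+2$, and suppose that $X$ meets $d=(3g^3)^2$ such cells. Sort their positions $(x,y)$ by $x+y$. By the Erd\H{o}s--Szekeres theorem, $x-y$ is monotone on a subsequence of length $3g^3$. After possibly exchanging the coordinates, any two positions in this subsequence satisfy $|x-x'|\le|y-y'|$. In particular, their second coordinates are distinct. Sort them by $y$ and keep every $3g$-th one. This gives positions $(x_n,y_n)$, $0\le n<g^2$, with $y_{n+1}-y_n\ge3g$.

Put $\sigma(y_n)=x_n-3(n\bmod g)$. Then $|\sigma(y_{n+1})-\sigma(y_n)|\le2(y_{n+1}-y_n)$. So $\sigma$ extends to an integer function on $[y_0,y_{g^2-1}]$ that is monotone between consecutive $y_n$ and changes by at most $2$ in each step. For $0\le j<g$, consider the strip
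\[
\{(x,y)\mid y_0\le y\le y_{g^2-1}\text{ and }3j\le x-\sigma(y)<3j+3\}.
\]
The strips lie side by side in $[-\rho,\rho]^2$, since $3g\le d$. Consecutive rows of a strip share an $x$-coordinate, and strip $j$ contains $(x_n,y_n)$ whenever $n\equiv j\pmod g$. Cut all strips just below the heights $y_g,y_{2g},\dots,y_{(g-1)g}$. The $g^2$ pieces form a model of the $(g\times g)$-grid, and each contains a position $(x_n,y_n)$. By (P1), this grid is an $X$-minor of $G$. Its treewidth is $g>k$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:band}
Let $d=d(k)$ and $r\ge1$, and let $\Pa$ be a patch of radius $\rho\ge d+dr$ in $G$. For $j\in[0,d]$, put $\rho_j=\rho-d-jr$ and $Z_j=V(\Pa_{\rho_j})$. If $\tw(G,X)\le k$, then $X\cap Z_j\subseteq Z_{j+1}$ for some $j\in[0,d-1]$.
\end{corollary}

\begin{proof}
The $d$ sets $Z_j\setminus Z_{j+1}$ are disjoint unions of cells of $\Pa_{\rho-d}$, so $X$ misses one of them.
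\end{proof}

\section{Combing without planarity}\label{sec:comb}

We first prove the rerouting lemma for linkages in arbitrary graphs, and then apply it to atoms.

\subsection{Linkages in layered graphs}

A \emph{linkage} is a subgraph whose components are paths, possibly with a single vertex. The ends of these paths are its \emph{terminals}. Two linkages are \emph{equivalent} if their paths have the same pairs of ends. A linkage in $G$ is \emph{vital} if it contains all vertices of $G$ and no other linkage in $G$ is equivalent to it.

\begin{proposition}[Unique Linkage Theorem~\cite{RS09}; see~\cite{KW10,CGKTW26} for effective bounds]\label{prop:vital}
There is a computable function $f_3$ such that every graph that has a vital linkage with at most $h$ terminals has treewidth at most $f_3(h)$.
\end{proposition}

An \emph{$n$-layering} of $G$ is a partition $(V_0,\dots,V_{n+1})$ of $V(G)$ in which every edge lies inside a part or joins consecutive parts, and in which the \emph{layers} $V_1,\dots,V_n$ are connected. The parts $V_0$ and $V_{n+1}$ are not called layers, and they may be empty or disconnected. A \emph{rail} is a path from $V_1$ to $V_n$.

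\begin{lemma}[Combing]\label{lem:comb}
Let $h\in\N$, $w=f_3(h)+2$, $b=3\cdot w!+1$, and $n=w\,b^w$. Consider a graph $G$ with an $n$-layering and $w$ disjoint rails. Let $M$ be a linkage with at most $h$ terminals, all in $V_0\cup V_{n+1}$. Then there are an index $i\in[n-1]$ and a linkage equivalent to $M$ whose edges between $V_i$ and $V_{i+1}$ all belong to these rails.
\end{lemma}

\begin{proof}
Call an edge \emph{external} if it does not lie inside a layer. We may assume that $M$ has the fewest external edges among all equivalent linkages.

For an interval $I=[p,q]\subseteq[n]$, let $V_I=V_p\cup\dots\cup V_q$. A \emph{crossing} of $I$ is a component of $M[V_I]$ that is joined by edges of $M$ to both $V_{p-1}$ and $V_{q+1}$. It is a path from $V_p$ to $V_q$, and it meets every layer of $I$. We use the following fact repeatedly.
\begin{quote}
$(*)$\quad Every subpath of $M$ between a part before $I$ and a part after $I$ contains a crossing of $I$.
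\end{quote}
In particular, a crossing of $I$ contains a crossing of each subinterval of $I$.

\medskip\noindent\emph{Step 1: an interval $I$ with $|I|\ge w$ has fewer than $w$ crossings.}
Take the union of $M$ and of the graphs $G[V_i]$ for all layers $V_i$ that meet $M$. Partition each such layer into connected sets, each containing exactly one component of $M[V_i]$, and contract these sets. We obtain a minor $G^*$ of $G$ in which $M$ becomes a spanning linkage $M^*$. The edges of $M^*$ correspond to the external edges of $M$, and all other edges of $G^*$ come from inside the layers.

Any linkage $M'$ in $G^*$ equivalent to $M^*$ lifts to a linkage in $G$ equivalent to $M$. The external edges of the lift correspond to the edges in $E(M')\cap E(M^*)$. By minimality, $M'$ contains all edges of $M^*$, and hence $M'=M^*$. So $M^*$ is vital, and $G^*$ has a tree decomposition whose bags have fewer than $w$ vertices.

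Suppose that $I$ has $w$ crossings. Their images in $G^*$ are disjoint connected sets, and so are the images of the layers of $I$. The unions of one crossing image and one layer image are connected and pairwise intersect. By the Helly property of subtrees, some bag meets all these unions. But every bag misses a crossing image and a layer image, a contradiction.

\medskip\noindent\emph{Step 2: choosing an interval where the crossings do not turn back.}
Start with $I=[n]$, and split $I$ into $b$ consecutive intervals of equal length, called \emph{blocks}. If some block has more crossings than $I$, replace $I$ by that block and repeat. After $w$ replacements we would have an interval of length $w$ with at least $w$ crossings, contrary to Step~1. So the process stops earlier, at an interval $I$ whose blocks $B_0,\dots,B_{b-1}$ have length at least $w$.

Let $T_1,\dots,T_s$ be the crossings of $I$, directed from its first layer to its last. Then $s<w$, and each block has exactly $s$ crossings, one inside each $T_j$. Any other component of $M[V_I]$ contains no terminal, so $M$ joins it to a part outside $I$. As it contains no crossing of $B_0$ or $B_{b-1}$, it avoids the layers of $B_1,\dots,B_{b-2}$, by $(*)$.

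For $u\in[w!]$, let $D_u=V_{B_{3u-2}}\cup V_{B_{3u-1}}$, and let $T_j^u$ be the subpath of $T_j$ from its first to its last vertex in $D_u$. The block $B_{3u}$ lies between $D_u$ and $D_{u+1}$, and $T_j$ crosses it only once. Hence $T_j^u$ ends before $T_j^{u+1}$ begins. It follows that the graphs
\[
J_u=G[D_u]\cup T_1^u\cup\dots\cup T_s^u,\qquad u\in[w!],
\]
are pairwise vertex-disjoint, and that $M\cap J_u=T_1^u\cup\dots\cup T_s^u$.

\medskip\noindent\emph{Step 3: a detour in each $J_u$.}
Obtain $J_u'$ from $J_u$ by deleting the edges between $V_{B_{3u-2}}$ and $V_{B_{3u-1}}$ that are not on the given rails. We claim that $J_u'$ has $s$ disjoint paths from the first vertices of $T_1^u,\dots,T_s^u$ to their last vertices.

A set of fewer than $s$ vertices misses some path $T_j^u$, some layer $V_p$ with $p\in B_{3u-2}$, some layer $V_q$ with $q\in B_{3u-1}$, and some given rail. Follow $T_j^u$ until it first reaches $V_p$. Move inside $V_p$ to a minimal subpath of the rail between $V_p$ and $V_q$, and traverse this subpath. Move inside $V_q$ to the last vertex of $T_j^u$ in $V_q$, and follow $T_j^u$ to its end. This walk lies in $J_u'$ and avoids the set. The claim follows from Menger's theorem.

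Fix $s$ such paths. They define a permutation $\pi_u$ of $[s]$: the path that starts at the first vertex of $T_j^u$ ends at the last vertex of $T^u_{\pi_u(j)}$.

\medskip\noindent\emph{Step 4: cancelling the permutations.}
Two of the $w!+1$ products $\pi_u\circ\dots\circ\pi_1$, $u\in[0,w!]$, are equal. So there are $1\le u\le v\le w!$ such that $\pi_v\circ\dots\circ\pi_u$ is the identity. For each $x\in[u,v]$, replace $T_1^x,\dots,T_s^x$ in $M$ by the paths found in $J_x'$. By Step~2, this turns $T_1,\dots,T_s$ into disjoint paths that avoid the rest of $M$. By the choice of $u$ and $v$, they have the same pairs of ends as before. The new linkage is therefore equivalent to $M$, and it uses only edges of the given rails between the last layer of $B_{3u-2}$ and the first layer of $B_{3u-1}$.
\end{proof}

\subsection{Atoms in patches}

Let $\Pa$ be a patch of radius $\rho$ in $G$. Its \emph{ring} $L_i$ is the union of the cells $C_z$ with $|z|=i$. By (P1), any union of consecutive rings is connected. For $1\le x\le i<\rho$, the \emph{gate} $e_{x,i}$ is the link between $C_{(x,i)}\subseteq L_i$ and $C_{(x,i+1)}\subseteq L_{i+1}$. For $c\le i<\rho$, let $G\cut ci$ be obtained from $G$ by deleting all edges between $L_i$ and $L_{i+1}$ except $e_{1,i},\dots,e_{c,i}$. By (P2),
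\begin{equation}\label{eq:sep}
\text{every edge of $G\cut ci$ that leaves $V(\Pa_i)$ is one of these $c$ gates or ends in an apex.}
\end{equation}
Lemma~\ref{lem:comb} does not let us choose the index $i$. However, by merging rings into layers, we can show that almost every index works.

\begin{lemma}\label{lem:atoms}
From an atom $\alpha$ and $a\in\N$ one can compute $c_0$ such that the following holds for all $c\ge c_0$. If $\Pa$ is a patch of radius $\rho$ in $G$ with at most $a$ apices, and $G\models\alpha(\bar U)$, then there are fewer than $c$ indices $i\in[c,\rho-1]$ with $G\cut ci\not\models\alpha(\bar U)$.
\end{lemma}

\begin{proof}
Call these indices \emph{bad}. If $\alpha$ is not a minor atom, then at most one edge is needed to witness it, so at most one index is bad and $c_0=2$ works.

Let $\alpha$ be a minor atom $(F,\lambda)$, and fix a model that witnesses it. In each branch set $S_u$, mark a vertex of every set in $\lambda(u)$. For each $uv\in E(F)$, choose an edge between $S_u$ and $S_v$ and mark its ends. Let $M_0$ consist of the chosen edges and, for each $u$, a minimal tree in $G[S_u]$ containing the marked vertices of $S_u$. All leaves of these trees are marked. So the maximum degree of $M_0$ and the number of its vertices of degree other than two are bounded in terms of $\alpha$.

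Let $Z$ consist of these vertices, the marked vertices, and the apices. Then $M=M_0-Z$ is a linkage, and each of its terminals is adjacent in $M_0$ to $Z$. Hence we can compute from $\alpha$ and $a$ a bound $h$ on $|Z|$ plus the number of terminals. If we replace $M$ in $M_0$ by any equivalent linkage of $G-Z$, the resulting subgraph still witnesses $\alpha(\bar U)$.

Take $w$ and $n$ from Lemma~\ref{lem:comb}, let $c_0=(h+1)n+1$, and suppose that at least $c_0$ indices are bad. Two consecutive bad indices $i<i'$ delimit a \emph{band} $L_{i+1}\cup\dots\cup L_{i'}$. There are at least $(h+1)n$ bands, so some $n$ consecutive bands contain no terminal and no vertex of $Z$. By (P2), they are the layers of an $n$-layering of $G-Z$, where $V_0$ consists of the remaining vertices of the smaller rings and $V_{n+1}$ consists of everything else.

For each $x\in[w]$, take a rail that runs through the cells $C_{(x,y)}$ of these bands with $y>0$, in order, and passes between them along the gates $e_{x,y}$. This is possible because $w\le c$. These rails are disjoint. Lemma~\ref{lem:comb} gives an equivalent linkage that uses only $e_{1,i},\dots,e_{w,i}$ between $L_i$ and $L_{i+1}$, for some bad index $i$ that separates two of the $n$ bands. The edges of $M_0$ outside $M$ have an end in $Z$, so they do not join these two rings. Thus $G\cut ci\models\alpha(\bar U)$, a contradiction.
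\end{proof}

\section{Locality}\label{sec:local}

In this section we show that a basic formula sees the central part of a patch only through a $\CMSO$ type. The rank of this type and the number of colors do not depend on the radius.

\begin{definition}
Let $r\ge1$, and let $\Pa$ be a patch of radius $\rho\ge2r$ in $G$. We denote by $\St_r(\Pa)$ the graph $G[V(\Pa)]$ with the following colors:
\begin{itemize}
\item for each apex, its set of neighbors in $V(\Pa)$;
\item each of the $r$ outermost rings;
\item for each gate $e_{x,i}$ with $x\in[r]$ and $i\in[\rho-r,\rho-1]$, each of its two ends, as a singleton.
\end{itemize}
Two tuples of subsets of $V(G)$ are \emph{$r$-twins in $\Pa$} if they agree outside $V(\Pa_{\rho-r})$ and have the same $r$-type in $\St_r(\Pa)$.
\end{definition}

If $j+r'\le r$, then $\St_{r'}(\Pa_{\rho-j})$ arises from $\St_r(\Pa)$ by deleting $j$ colored rings and forgetting some colors. So Proposition~\ref{prop:fv}(i) gives the following.

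\begin{observation}\label{obs:twins}
If $j\ge0$, $r'\ge1$, and $j+r'\le r$, then $r$-twins in $\Pa$ are $r'$-twins in $\Pa_{\rho-j}$.
\end{observation}

In the next lemma, the sets assigned to the free variables are arbitrary. Only the quantified sets have bounded annotated treewidth.

\begin{lemma}[Locality]\label{lem:local}
From a basic formula $\theta$ and $a\in\N$ one can compute $r\ge1$ such that the following holds. If $\bar U$ and $\bar U'$ are $r$-twins in a patch $\Pa$ of $G$ with at most $a$ apices, then $G\models\theta(\bar U)\iff G\models\theta(\bar U')$.
\end{lemma}

\begin{proof}
We use induction on $\theta$. By Observation~\ref{obs:twins}, a value of $r$ that works can be increased, so Boolean connectives are handled by taking a maximum. In the other two cases we assume $G\models\theta(\bar U)$ and prove $G\models\theta(\bar U')$, which suffices by symmetry. Let $\rho\ge2r$ be the radius of $\Pa$.

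\medskip\noindent\emph{Atoms.}
Let $r$ be at least the constant $c_0$ of Lemma~\ref{lem:atoms} and at least the rank of a $\CMSO$ formula defining $\theta$. Then $G\cut ri\models\theta(\bar U)$ for one of the $r$ indices $i\in[\rho-r,\rho-1]$.

Give $G[V(\Pa_i)]$ the colors inherited from $\St_r(\Pa)$. By Proposition~\ref{prop:fv}(i), the two tuples have the same $r$-type in this graph. In $G-V(\Pa_i)$, give new singleton colors to the apices and to the outer ends of $e_{1,i},\dots,e_{r,i}$. The two tuples are equal on this graph. By~\eqref{eq:sep}, $G\cut ri$ arises from the disjoint union of the two graphs by adding edges that are determined by the colors of their ends. By Proposition~\ref{prop:fv}, we get $G\cut ri\models\theta(\bar U')$. Adding edges preserves atoms, so $G\models\theta(\bar U')$.

\medskip\noindent\emph{Quantifiers.}
Let $\theta=\exists_kX\,\eta$. The guard $\gamma_k$ is a Boolean combination of atoms, so we already have a value $r'$ that works for $\gamma_k(X)\wedge\eta$. Let $d=d(k)$ and $r=d+dr'+1$, and let $X$ be a witness for $\theta(\bar U)$. Corollary~\ref{cor:band}, applied with $r'$, gives $j<d$ with $X\cap Z_j\subseteq Z_{j+1}$. Let $\Pa'=\Pa_{\rho_j}$.

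By Observation~\ref{obs:twins}, the tuples $\bar U$ and $\bar U'$ are $(r'+1)$-twins in $\Pa'$. So there is $Y\subseteq Z_j$ such that $(\bar U,X)$ and $(\bar U',Y)$ have the same $r'$-type in $\St_{r'}(\Pa')$. This type records that $X$ avoids the $r'$ colored rings, and hence $Y\subseteq Z_{j+1}$. Put $X'=(X\setminus Z_j)\cup Y$. Then $(\bar U,X)$ and $(\bar U',X')$ are $r'$-twins in $\Pa'$. By the choice of $r'$, we have $\tw(G,X')\le k$ and $G\models\eta(\bar U',X')$.
\end{proof}

\section{Irrelevant parts of a patch}\label{sec:irr}

We now prove Lemmas~\ref{lem:shrink} and~\ref{lem:edge}, which completes the proof of Theorem~\ref{thm:main}.

\subsection{Shrinking a range}

We keep one set of each local type, and remove the rest of the center of the patch from the range.

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Up to negation, the subformula of $\Phi$ that starts at $\mathsf Q_i$ has the form
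\begin{equation}\label{eq:suffix}
\exists_kX_i\subseteq R_i\ \ \eta(X_1,\dots,X_i,R_{i+1},\dots,R_m).
\end{equation}
Let $r$ be given by Lemma~\ref{lem:local} for $\gamma_k(X_i)\wedge\eta$ and $a$, and define $d$, $\rho_j$, and $Z_j$ as in Corollary~\ref{cor:band}. For $j\in[0,d-1]$, a \emph{$j$-candidate} is a set $Y\subseteq R_i\cap Z_{j+1}$ with $\tw(G[V(\Pa)],Y)\le k$. Its \emph{profile} is the $r$-type of $(Y,R_{i+1},\dots,R_m)$ in $\St_r(\Pa_{\rho_j})$. From $\Phi$ and $a$ alone, we can compute a bound $N$ on the number of pairs consisting of an index $j$ and a profile. Set
\[
\rho=d+dr+2r+Nd(2\rho'+1).
\]

For each $j$ and each profile that occurs, select one $j$-candidate with this profile. Being such a candidate is $\CMSO$-definable in a suitably colored copy of $G[V(\Pa)]$. So the selection takes linear time, by Proposition~\ref{prop:courcelle}. Let $R_i'$ be the union of $R_i\setminus Z_d$ and the selected sets.

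By Lemma~\ref{lem:few}, applied in $G[V(\Pa)]$, each selected set meets fewer than $d$ cells. So $R_i'$ meets fewer than $Nd$ cells of $\Pa_{\rho_d}$. This patch contains $Nd$ disjoint subpatches of radius $\rho'$, and we output one that avoids $R_i'$.

It remains to show that replacing $R_i$ by $R_i'$ preserves the truth value of~\eqref{eq:suffix} for all choices of $X_1\subseteq R_1,\dots,X_{i-1}\subseteq R_{i-1}$. One direction holds because $R_i'\subseteq R_i$. For the other, let $X\subseteq R_i$ be a witness. By Corollary~\ref{cor:band}, we have $X\cap Z_j\subseteq Z_{j+1}$ for some $j<d$. Passing to a subgraph and a subset does not increase annotated treewidth, so $X\cap Z_j$ is a $j$-candidate. Let $Y$ be the selected $j$-candidate with the same profile, and put $X'=(X\setminus Z_j)\cup Y\subseteq R_i'$. The sets $X_1,\dots,X_{i-1}$ avoid $V(\Pa)$, so the tuples
\[
(X_1,\dots,X_{i-1},X,R_{i+1},\dots,R_m)\quad\text{and}\quad(X_1,\dots,X_{i-1},X',R_{i+1},\dots,R_m)
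\]
are $r$-twins in $\Pa_{\rho_j}$. By Lemma~\ref{lem:local}, $X'$ is also a witness.
\end{proof}

\subsection{Deleting an edge}\label{sub:edge}

We apply Lemma~\ref{lem:atoms} twice. Near the border of the patch, it shows that only boundedly many facts about the inside matter. Further in, it gives an edge that none of these facts needs.

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Let $c$ be large enough for Lemma~\ref{lem:atoms} to apply to every atom in $\psi$ and in the guards of $\Phi$. Let $\mathcal F$ be the set of minor atoms with at most $a+c$ branch sets over a fixed list of $a+c$ variables. It is finite up to isomorphism. Let $c'$ be large enough for Lemma~\ref{lem:atoms} to apply to every atom in $\mathcal F$. Set $N=c\,|\mathcal F|$ and $\rho=2c+(N+1)c'+2$.

Let $A$ be the set of apices. For $i\in[\rho-c,\rho-1]$, let $G_i=G[V(\Pa_i)\cup A]$, and let $\partial_i$ consist of $A$ and the ends of $e_{1,i},\dots,e_{c,i}$ in $L_i$. Assign the singletons of $\partial_i$ to the $a+c$ variables, so that each singleton is used. An \emph{$i$-fact} is an atom of $\mathcal F$ that holds in $G_i$ under this assignment. There are at most $N$ facts over all $i$.

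Note that $\Pa_{\rho-c}$ is a patch in each $G_i$. By Lemma~\ref{lem:atoms}, an $i$-fact fails in $G_i\cut{c'}{j}$ for fewer than $c'$ indices $j\in[c'+1,\rho-c-1]$. This interval has more than $Nc'$ elements, so for some $j$ no fact fails. The gate $e=e_{c'+1,j}$ is absent from $G_i\cut{c'}{j}$, and therefore
\begin{equation}\label{eq:facts}
\text{for every $i\in[\rho-c,\rho-1]$, every $i$-fact holds in $G_i-e$.}
\end{equation}
Since $\tw(G_i)\le\omega+a$, we can find a gate $e$ of $\Pa_{\rho-c}$ with property~\eqref{eq:facts} in linear time, by testing each gate with Proposition~\ref{prop:courcelle}.

All ranges avoid $V(\Pa)$. So it suffices to show that each atom $\alpha$ in $\psi$ or in a guard has the same value in $G$ and in $G-e$, for every tuple $\bar U$ of sets that avoid $V(\Pa)$. This is clear unless $\alpha$ is a minor atom and $G\models\alpha(\bar U)$. In that case, Lemma~\ref{lem:atoms} gives $i\in[\rho-c,\rho-1]$ and a model $(S_u)$ that witnesses $\alpha(\bar U)$ in $G\cut ci$. By~\eqref{eq:sep}, only vertices of $\partial_i$ join $G_i$ to the rest of $G\cut ci$.

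Call the components of the graphs $G_i[S_u\cap V(G_i)]$ \emph{pieces}. Each $S_u$ is connected in $G\cut ci$, and it contains a vertex outside $V(\Pa)$ because $\lambda(u)\ne\emptyset$. Hence each piece meets $\partial_i$, and there are at most $a+c$ pieces. They witness the $i$-fact that records which pieces are adjacent and which vertices of $\partial_i$ each piece contains. By~\eqref{eq:facts}, this fact has a model in $G_i-e$. Replace each piece by the corresponding branch set of that model.

The new sets $S_u$ are disjoint, since we replaced everything that the model used in $G_i$. Each of them retains its vertices outside $G_i$, and each piece retains its vertices in $\partial_i$ and its adjacencies to other pieces. So the new sets are connected in $G-e$, have the required edges between them, and still meet the required sets of $\bar U$. Thus $G-e\models\alpha(\bar U)$.
\end{proof}

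\section{Conclusions and directions for further research}\label{sec:concl}

We proved Theorem~\ref{thm:main} by rerouting paths in connected layers instead of embedded annuli. Minor exclusion was used only to find a patch and to bound the number of edges: Lemmas~\ref{lem:shrink} and~\ref{lem:edge} hold in all graphs.

\paragraph{The number of layers.}
Lemma~\ref{lem:comb} uses $2^{\Oh(w^2\log w)}$ layers and does not prescribe where the linkage is combed. In an embedded annulus, $\Oh(w^2)$ cycles suffice and the linkage can be combed in the middle~\cite{GST23comb}. This difference does not matter for Theorem~\ref{thm:main}, but it may matter for concrete problems. Do polynomially many layers suffice in arbitrary graphs?

\paragraph{Sub-quadratic time.}
Our algorithm spends linear time on each deleted edge, so it does not answer the question of~\cite{SST25} whether the quadratic bound can be improved. Both reduction steps inspect only a patch and its apices. It would be interesting to know whether many patches can be found and processed in a single round.

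\end{document}
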